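\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\bn}{\overline{\nabla}}
\DeclareMathOperator{\Ric}{Ric}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{A short proof of the dimensionless weighted $L^p$ estimate for the Riesz vector on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Dahmani, Domelevo and Petermichl bounded the Riesz vector on $L^p(w)$ under non-negative Bakry--Emery curvature, independently of the dimension and with the optimal power of the Poisson characteristic of $w$. We give a short proof of their theorem, including its constant $32p^2/(p-1)$. We stop a diffusion each time one of two positive harmonic functions has quadrupled, and apply the inequalities of Cauchy--Schwarz, Jensen and Doob. No stochastic representation of the Riesz vector, Bellman function, weak type estimate or extrapolation is used.
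\end{abstract}

\section{Introduction}

The $L^p$ norm of the Riesz vector $\nabla(-\Delta)^{-1/2}$ on $\R^n$ has a bound that does not depend on $n$ \cite{Stein}. Bakry \cite{Bakry} extended this to weighted manifolds of non-negative curvature, and bounds with linear growth in $p$ were found in \cite{CD,BO}. Dimensionless estimates for weights in the Poisson $A_p$ class were obtained on $\R^n$ in \cite{DPW}, and on manifolds for $p=2$ in \cite{D}, by means of Bellman functions.

The weighted estimate on manifolds for all $p$ is due to Dahmani, Domelevo and Petermichl \cite{DDP}. Their method was developed further by Domelevo, Petermichl and \v{S}kreb \cite{DPS}. It starts from X.-D.~Li's version \cite{Li} of the Gundy--Varopoulos formula \cite{GV}, which expresses the Riesz vector through a semi-martingale built from stochastic parallel transport and a curvature drift. A Bellman function gives a maximal weak type inequality for this process. That inequality is iterated, with a correction for the memory of the process, to give a pathwise sparse domination. A weighted bound for sparse operators \cite{DP} then completes the argument.

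We work instead with the dual form $\langle Rf,g\rangle$, which is controlled by the integral of a product of two gradients. This integrand is non-negative and local, so it can be cut at stopping times with no error term. Our stopping times depend only on the Poisson extensions of $|f|$ and $|g|$. They are sparse by Markov's inequality, and each piece is estimated in $L^2$. Li's process never appears, and we neither use nor reprove the maximal estimates for it in \cite{DDP,DPS}. The sparse form is then bounded for all $p$ by one application of Jensen's inequality, followed by Doob's.

Several of the ideas have earlier sources. The dual formula goes back to \cite{Bakry} and is the starting point of \cite{CD,D}. Sparse stopping times for martingales come from \cite{Lacey}, and in continuous time from \cite{DP}. Dominating a bilinear form by stopping on both of its arguments is familiar from the theory on cubes \cite{BFP,CDO,LM}. Estimating a sparse form by two weighted maximal functions is the method of \cite{CMP} for $p=2$ and of Moen \cite{Moen} for all $p$; see \cite{CZZ,GL} for weighted sparse bounds on filtered spaces. We replace Moen's disjoint subsets, which cost a factor exponential in $p$, by geometrically decaying multipliers. This step is in the spirit of P\'olya's proof of Carleman's inequality and of the use of the logarithmic maximal function in \cite{HP}.

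\subsection{Bakry--Riesz transforms on manifolds}

Let $M$ be a complete Riemannian manifold without boundary, with volume measure $\nu$. We take $M$ connected, since components can be treated separately. For $\varphi\in C^2(M)$ put
\[
d\mu=e^{-\varphi}d\nu,\qquad \Delta_\varphi=\Delta-\nabla\varphi\cdot\nabla,\qquad \Ric_\varphi=\Ric+\nabla^2\varphi,
\]
and assume $\Ric_\varphi\ge0$. The measure $\mu$ may be finite or infinite. Functions and forms are taken real for ease of notation. Let $\square_\varphi=dd^*+d^*d$ on $1$-forms, with adjoints in $L^2(\mu)$.

We use the following classical facts from \cite{Bakry}. See also \cite[Section 2]{CD}, and \cite{Li} for the setting $\varphi\in C^2$.
\begin{itemize}
\item[(a)] The operators $-\Delta_\varphi$ and $\square_\varphi$ are non-negative and essentially self-adjoint on $C_c^\infty$. The heat kernel of $\Delta_\varphi$ is continuous, strictly positive, symmetric and of mass one.
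\item[(b)] Let $A=(-\Delta_\varphi)^{1/2}$ and $\vec A=\square_\varphi^{1/2}$, with Poisson semigroups $Q_y=e^{-yA}$ and $\vec Q_y=e^{-y\vec A}$. For functions $h\in C_c^\infty$ and $1$-forms $g\in C_c^\infty$,
\[
dQ_yh=\vec Q_y\,dh,\qquad |\vec Q_yg|\le Q_y|g|.
\]
\item[(c)] Bochner's formula holds for $1$-forms $\omega$:
\[
\tfrac12\Delta_\varphi|\omega|^2=|\nabla\omega|^2-\langle\square_\varphi\omega,\omega\rangle+\Ric_\varphi(\omega,\omega).
\]
\end{itemize}
By (a) and subordination, $Q_y$ has a symmetric kernel of mass one that is bounded below by a positive constant on each compact set. The kernel defines $Qh(x,y)=Q_yh(x)$ for every Borel $h\ge0$, and we set $Qh(x,0)=h(x)$.

Fix a function $f$ and a $1$-form $g$, both smooth, compactly supported and not identically zero. On $M\times(0,\infty)$ put
\[
u=Q_yf,\qquad v=\vec Q_yg,\qquad L=\Delta_\varphi+\partial_y^2,\qquad \bn=(\nabla,\partial_y).
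\]
Since $Lu=0$ and $\partial_y^2v=\square_\varphi v$, facts (b) and (c) give
\begin{equation}\label{basic}
|u|\le Q|f|,\qquad |v|\le Q|g|,\qquad L|u|^2\ge2|\bn u|^2,\qquad L|v|^2\ge2|\bn v|^2.
\end{equation}
If $\varphi$ is smooth, so are $u$ and $v$. If $\varphi$ is only $C^2$, elliptic regularity puts them in $W^{2,q}_{\rm loc}$ for every $q<\infty$. The last two inequalities then hold almost everywhere, which suffices for It\^o's formula \cite[Section 2.10]{Krylov}.

\paragraph{Probabilistic setting and notation.}
Let $\tB_t=(B^M_t,B_t)$ be the diffusion with generator $L$ started at a point $(x,y)$ with $y>0$. Write $(\F_t)$ for its usual filtration and $\E=\E^{x,y}$ for expectation. The two components are independent. By (a), $B^M$ does not explode and leaves $\mu$ invariant.

The hitting time $\tau=\inf\{t:B_t=0\}$ is finite and satisfies $\E e^{-\lambda\tau}=e^{-y\sqrt\lambda}$. By subordination and the strong Markov property,
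\begin{equation}\label{markov}
\E\big(h(B^M_\tau)\mid\F_T\big)=Qh(\tB_T)
\end{equation}
for Borel $h\ge0$ and stopping times $T\le\tau$. The Green function of $\partial_y^2$ on the half-line is $\min(s,y)$. Hence, for Borel $H\ge0$,
\begin{equation}\label{green}
\int_M\E^{x,y}\int_0^\tau H(\tB_t)\,dt\,d\mu(x)=\int_0^\infty\!\!\int_MH(x,s)\min(s,y)\,d\mu(x)\,ds.
\end{equation}
Finally, let
\[
X_t=Q|f|(\tB_{t\wedge\tau}),\qquad Y_t=Q|g|(\tB_{t\wedge\tau}).
\]
These are bounded continuous martingales, strictly positive before $\tau$. Their terminal values are $F=|f|(B^M_\tau)$ and $G=|g|(B^M_\tau)$.

\paragraph{Dual representation of the Bakry--Riesz vector.}
We have $\|dh\|_2=\|Ah\|_2$ on the domain of $A$. The Riesz vector $R=d(-\Delta_\varphi)^{-1/2}$ is the $L^2$ contraction determined by $RAh=dh$ and $R=0$ on $\ker A$. The commutation in (b) extends by density to the domain of $A$ and gives $\vec Q_yR=RQ_y$.

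Differentiating in $y$ yields $\vec A\vec Q_yRf=RAQ_yf=du$. Letting $y\to\infty$ yields $\vec Q_yRf\to0$, so $Rf\perp\ker\vec A$. As $4\int_0^\infty\lambda^2e^{-2\lambda y}y\,dy=1$ for $\lambda>0$, the spectral theorem gives
\begin{equation}\label{dual}
\langle Rf,g\rangle=4\int_0^\infty\langle\vec A\vec Q_yRf,\vec A\vec Q_yg\rangle\,y\,dy=-4\int_0^\infty\langle du,\partial_yv\rangle\,y\,dy,
\end{equation}
where the pairings are those of $L^2(\mu)$.

\subsection{Main results}

Let $1<p<\infty$ and $p'=p/(p-1)$, so that $pp'=p^2/(p-1)$. A weight is a Borel function $w:M\to(0,\infty)$. Its dual weight is $\sigma=w^{-1/(p-1)}$, and its Poisson characteristic is
\[
\widetilde Q_p(w)=\sup_{x\in M,\ y>0}Qw(x,y)\,\big(Q\sigma(x,y)\big)^{p-1}.
\]
We write $w\in\widetilde A_p$ if this is finite. In that case $Qw$ and $Q\sigma$ are finite for $y>0$, so $w$ and $\sigma$ are locally integrable.

\begin{theorem}[Weighted $L^p$ estimate]\label{main}
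Let $M$ be a complete Riemannian manifold without boundary with $\Ric_\varphi\ge0$. For $1<p<\infty$, $w\in\widetilde A_p$ and $f\in C_c^\infty(M)$,
\[
\|Rf\|_{L^p(w\,d\mu)}\le32\,\frac{p^2}{p-1}\,\widetilde Q_p(w)^{\max(1,\frac1{p-1})}\,\|f\|_{L^p(w\,d\mu)}.
\]
\end{theorem}

This is Theorem 2 of \cite{DDP}, and the case $w=1$ is Theorem 1 there. We need no global integrability of $w$. The extension of $\widetilde A_p$ through truncated weights $w_n\to w$, mentioned in \cite{DDP}, is also covered, because $\widetilde Q_p(w)\le\liminf\widetilde Q_p(w_n)$ by Fatou's lemma.

Given a filtration $(\G_k)_{k\ge0}$, write $\E_k=\E(\,\cdot\mid\G_k)$, and $\xi_k=\E_k\xi$ for a random variable $\xi$. As in \cite{DP}, a decreasing sequence of events $E_k\in\G_k$ is called \emph{sparse} if
\begin{equation}\label{sparse}
\E_k\chi_{E_{k+1}}\le\tfrac12\chi_{E_k}\qquad(k\ge0).
\end{equation}
Theorem \ref{main} follows from the next three statements.

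\begin{lemma}[Energy estimate]\label{energy}
For stopping times $S\le T\le\tau$,
\[
\E\Big(\int_S^T|\bn u|^2(\tB_t)\,dt\Bigm|\F_S\Big)\le\tfrac12\,\E(X_T^2\mid\F_S),
\]
and the same holds with $v,Y$ in place of $u,X$.
\end{lemma}

\begin{theorem}[Sparse domination]\label{domination}
There are stopping times $0=T_0\le T_1\le\dots\le\tau$ such that the events $E_k=\{T_k<\tau\}$ are sparse for $\G_k=\F_{T_k}$ and
\[
\E\int_0^\tau\big(|\bn u|\,|\bn v|\big)(\tB_t)\,dt\le2\,\E\sum_{k\ge0}\chi_{E_k}F_kG_k.
\]
\end{theorem}

\begin{theorem}[Weighted estimate for sparse forms]\label{weighted}
Let $(E_k)$ be a sparse sequence on any filtered probability space. Let $w>0$ and $\sigma=w^{-1/(p-1)}$ be integrable random variables with $w_k\sigma_k^{p-1}\le K$ on $E_k$ for every $k$. Then, for bounded random variables $F,G\ge0$,
\[
\E\sum_{k\ge0}\chi_{E_k}F_kG_k\le4pp'K^{\max(1,\frac1{p-1})}\,\big(\E F^pw\big)^{1/p}\big(\E G^{p'}\sigma\big)^{1/p'}.
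\]
\end{theorem}

\section{The stopped process}

\begin{proof}[Proof of Lemma \ref{energy}]
Let $\tau_j$ be the exit times of $\tB$ from an increasing sequence of relatively compact open sets exhausting $M\times(0,\infty)$. Since $B^M$ does not explode, $\tau_j\uparrow\tau$. It\^o's formula for $|u|^2$ and \eqref{basic} give
\[
2\,\E\Big(\int_{S\wedge\tau_j}^{T\wedge\tau_j}|\bn u|^2(\tB_t)\,dt\Bigm|\F_S\Big)
\le\E\big(|u|^2(\tB_{T\wedge\tau_j})\mid\F_S\big)\le\E\big(X_{T\wedge\tau_j}^2\mid\F_S\big).
\]
Let $j\to\infty$, using monotone convergence on the left and bounded convergence on the right. The argument for $v$ is identical.
\end{proof}

\begin{proof}[Proof of Theorem \ref{domination}]
Put $T_0=0$ and
\[
T_{k+1}=\tau\wedge\inf\{t\ge T_k:\ X_t\ge4X_{T_k}\ \text{ or }\ Y_t\ge4Y_{T_k}\}.
\]
By \eqref{markov}, $F_k=X_{T_k}$ and $G_k=Y_{T_k}$, and both are positive on $E_k$. On $E_k$, the variable $F_{k+1}/F_k+G_{k+1}/G_k$ has conditional expectation $2$ given $\G_k$. On $E_{k+1}$ it is at least $4$. Markov's inequality therefore gives \eqref{sparse}. In particular $\Prob(E_k)\le2^{-k}$, so almost surely $T_k=\tau$ for large $k$.

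The paths of $X$ are continuous, so $F_{k+1}\le4F_k$. By Lemma \ref{energy},
\[
\E_k\int_{T_k}^{T_{k+1}}|\bn u|^2(\tB_t)\,dt\le\tfrac12\,\E_kF_{k+1}^2\le2F_k\,\E_kF_{k+1}=2F_k^2.
\]
The corresponding bound for $v$ is $2G_k^2$. Outside $E_k$ we have $T_{k+1}=T_k$. Hence Cauchy--Schwarz gives
\[
\E_k\int_{T_k}^{T_{k+1}}\big(|\bn u|\,|\bn v|\big)(\tB_t)\,dt\le2\chi_{E_k}F_kG_k.
\]
Take expectations and sum over $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weighted}]
The hypothesis can also be written $\sigma_kw_k^{p'-1}\le K^{1/(p-1)}$. Exchanging $(p,w,F)$ with $(p',\sigma,G)$ if necessary, we may thus assume $p\ge2$.

Let $N^{(k)}=\sum_{j>k}\chi_{E_j}$ count the later events that occur. Then
\begin{equation}\label{count}
\E_kN^{(k)}\le1\qquad\text{and}\qquad\sum_{k\ge0}\chi_{E_k}2^{-N^{(k)}}\le2\quad\text{almost surely}.
\end{equation}
The first bound holds because \eqref{sparse} gives $\E_k\chi_{E_j}\le2^{k-j}$ for $j>k$. For the second, if exactly the events $E_0,\dots,E_m$ occur, then $N^{(k)}=m-k$ for $k\le m$, and the sum is geometric.

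Since $p\ge2$, the function $(s,n)\mapsto s^{2-p}2^{-n}$ is the exponential of a convex function on $(0,\infty)\times\R$, and so is convex. Moreover $\sigma^{2-p}=\sigma w$. The hypothesis, the first bound in \eqref{count} and Jensen's inequality give, on $E_k$,
\begin{equation}\label{jensen}
\sigma_kw_k\le K\sigma_k^{2-p}\le2K\,\sigma_k^{2-p}\,2^{-\E_kN^{(k)}}\le2K\,\E_k\big(\sigma w\,2^{-N^{(k)}}\big).
\end{equation}

Put $a_k=F_k/\sigma_k$ and $b_k=G_k/w_k$, and let $a^*$ and $b^*$ be their suprema over $k$. Multiply \eqref{jensen} by the $\G_k$-measurable variable $\chi_{E_k}a_kb_k$, take expectations and sum. The second bound in \eqref{count} gives
\[
\E\sum_k\chi_{E_k}F_kG_k\le2K\,\E\Big(\sigma w\sum_k\chi_{E_k}a_kb_k\,2^{-N^{(k)}}\Big)\le4K\,\E(a^*b^*\sigma w).
\]
Now $a_k$ is the conditional expectation of $F/\sigma$ for the finite measure $\sigma\,d\Prob$, and $b_k$ is that of $G/w$ for $w\,d\Prob$. Since $\sigma w=\sigma^{1/p}w^{1/p'}$, the inequalities of H\"older and Doob yield
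\begin{align*}
\E(a^*b^*\sigma w)&\le\|a^*\|_{L^p(\sigma\,d\Prob)}\,\|b^*\|_{L^{p'}(w\,d\Prob)}\\
&\le p'\|F/\sigma\|_{L^p(\sigma\,d\Prob)}\cdot p\,\|G/w\|_{L^{p'}(w\,d\Prob)}.
\end{align*}
This is the claim, because $\sigma^{1-p}=w$ and $w^{1-p'}=\sigma$.
\end{proof}

\section{The Riesz vector}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\Phi=\widetilde Q_p(w)^{\max(1,\frac1{p-1})}$. Fix the starting point $(x,y)$ and take the stopping times of Theorem \ref{domination}. By \eqref{markov}, the random variables $w(B^M_\tau)$ and $\sigma(B^M_\tau)$ are integrable, with conditional expectations $Qw(\tB_{T_k})$ and $Q\sigma(\tB_{T_k})$. On $E_k$ the point $\tB_{T_k}$ lies in $M\times(0,\infty)$. So Theorem \ref{weighted} applies with $K=\widetilde Q_p(w)$, and together with Theorem \ref{domination} it gives
\[
\E^{x,y}\int_0^\tau\big(|\bn u|\,|\bn v|\big)(\tB_t)\,dt\le8pp'\Phi\,\big(Q(|f|^pw)(x,y)\big)^{1/p}\big(Q(|g|^{p'}\sigma)(x,y)\big)^{1/p'}.
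\]
Integrate in $d\mu(x)$. On the left use \eqref{green}. On the right use H\"older's inequality and $\int Q_yh\,d\mu=\int h\,d\mu$. Letting $y\to\infty$, we obtain by monotone convergence
\[
\int_0^\infty\!\!\int_M|\bn u|\,|\bn v|\,s\,d\mu\,ds\le8pp'\Phi\,\|f\|_{L^p(w\,d\mu)}\|g\|_{L^{p'}(\sigma\,d\mu)}.
\]
By \eqref{dual},
\[
|\langle Rf,g\rangle|\le32pp'\Phi\,\|f\|_{L^p(w\,d\mu)}\|g\|_{L^{p'}(\sigma\,d\mu)}.
\]
Since $Rf\in L^2(\mu)$ and $\sigma$ is locally integrable, this extends by bounded approximation to all bounded measurable $g$ with compact support. Take $g=\chi_D\,w\,|Rf|^{p-2}Rf$, where $D$ is a bounded Borel set on which $w$ and $|Rf|$ are bounded. This gives $\|\chi_DRf\|_{L^p(w\,d\mu)}\le32pp'\Phi\,\|f\|_{L^p(w\,d\mu)}$. Letting $D$ increase to $M$, up to a null set, finishes the proof.
\end{proof}

\begin{remark}
Suppose only that $\Ric_\varphi\ge-a^2$ with $a>0$. Define $u$ and $v$ using $(a^2-\Delta_\varphi)^{1/2}$ and $(a^2+\square_\varphi)^{1/2}$, and keep $Q$, $L$ and $\widetilde Q_p(w)$ unchanged. Facts (a) and (c) remain true. The first two inequalities in \eqref{basic} hold by \cite[Lemma 1]{CD}. The last two hold because the additional terms $2a^2|u|^2$ and $2(a^2+\Ric_\varphi)(v,v)$ are non-negative. Formula \eqref{dual} holds for $d(a^2-\Delta_\varphi)^{-1/2}$ by the same derivation. The proof used nothing else about $u$ and $v$, so this shifted Riesz vector also satisfies the estimate of Theorem \ref{main}.
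\end{remark}

\end{document}
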